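# Character sums of odd order: unconditional bounds and the leading constant

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Put $M(\chi)=\max_t|\sum_{n\le t}\chi(n)|$, and let $\log_j$ denote the $j$-fold iterated logarithm. Fix an odd integer $g\ge3$ and set
$$\kappa=\frac g\pi\sin\frac\pi g\in(0.82,1),\qquad W(q)=\frac{(\log_2q)^{\kappa}(\log_5q)^{1-\kappa}}{(\log_3q)^{1/4}}.$$
In the notation of Granville and Soundararajan [GS], $\kappa=1-\delta_g$.

### Previous results

Let $\chi\bmod q$ be primitive of order $g$. Theorem 1 of [GS] states that $M(\chi)\ll\sqrt q(\log q)^{(1+\kappa)/2+o(1)}$. Goldmakher [Go] lowered the exponent to $\kappa+o(1)$. Lamzouri and Mangerel [LM] obtained
$$M(\chi)\ll\sqrt q(\log q)^\kappa(\log_2q)^{-1/4+\varepsilon}.$$
On GRH the best result is Mangerel's bound $M(\chi)\ll\sqrt q\,W(q)$ [Ma]. He also showed unconditionally that this order of magnitude is attained. Neither of his constants is specified.

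Let $\Theta\ge1/2$ be the supremum of the real parts of the zeros of all Dirichlet $L$-functions. OpenAI [O, Theorem 1.1] recently proved the quasi-Riemann hypothesis
$$\Theta\le7/8. \tag{1.1}$$
Later refinements [XS, Li] give about $0.87489$. I use (1.1) throughout, and "unconditional" includes its use.

Inserting (1.1) into the argument of Montgomery and Vaughan [MV] gives $M(\chi)\ll\sqrt q\log_2q$ for all nonprincipal characters. I regard this as known. It does not distinguish characters of odd order.

The GRH proofs for odd order do not transfer in the same way. They need cancellation in $\sum_{p\le x}\chi(p)e(p\alpha)$ for every $\alpha$, with $x$ very small compared with $q$ [GS, Lemma 5.1]. The explicit formula gives the bound $x^{\Theta+1/4}\log^2q$, which is trivial when $\Theta\ge3/4$.

### New results

**Theorem 1.** *Unconditionally, every primitive character $\chi\bmod q$ of order $g$ satisfies*
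$$M(\chi)\le\Big(\frac{\cos(\pi/2g)}{\sqrt{12}}+o(1)\Big)\sqrt q\,\log\log q.$$

The constant is $1/4$ for cubic characters and is always below $0.289$. By contrast, characters of any fixed even order attain $e^\gamma/\pi=0.566\ldots$ [La], and even characters attain $e^\gamma/(\pi\sqrt3)=0.327\ldots$ [GS, (1.7)].

Now put
$$A=\frac1{1-\Theta}\in[2,8],\qquad a=\frac{\kappa\pi^2}{3g^2},\qquad C_g=\frac{e^\gamma}{\pi(4ea)^{1/4}}.$$
For example, $C_3=0.421\ldots$.

**Theorem 2.** *There is a set $\mathcal E$ of primitive characters, independent of $g$, such that every primitive $\chi\notin\mathcal E$ of order $g$ and conductor $q$ satisfies*
$$M(\chi)\le(AC_g+o(1))\sqrt q\,W(q).$$
*The set $\mathcal E$ has the following properties.*

1. *The number of primes $q\le Q$ that are conductors of members of $\mathcal E$ is $O\big(\log Q\cdot\exp(-\frac12\sqrt{\log_2Q})\big)$.*
2. *At most $Q^{o(1)}$ members of $\mathcal E$ have conductor at most $Q$.*
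3. *If $\Theta<3/4$, then $\mathcal E$ is finite.*

**Theorem 3.** *Unconditionally, there are arbitrarily large $Q$ for which $Q^{1-o(1)}$ primes $q\in(\sqrt Q,Q]$ carry a character of order $g$ with*
$$M(\chi)\ge(C_g-o(1))\sqrt q\,W(q).$$

Thus Mangerel's GRH bound holds unconditionally for all but $o(\log Q)$ prime conductors up to $Q$, with a constant that is optimal within a factor $8$. On GRH we have $A=2$, and so
$$C_g\le\limsup_{\substack{q\to\infty\\ \chi\text{ primitive of order }g}}\frac{M(\chi)}{\sqrt q\,W(q)}\le2C_g.$$
The same factor $2$ remains open for Littlewood's bound on $L(1,\chi)$ and in [GS, Theorem 6]. I do not prove unconditionally that $\mathcal E$ is finite. For its members I obtain only Theorem 1.

## 2. Tools

Implied constants may depend on $g$. We write $e(x)=e^{2\pi ix}$, and $P^+(n)$ for the largest prime factor of $n$. Fractions $b/r$ are reduced.

A character of odd order is even, so Pólya's expansion [GS, §2] reads
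$$\sum_{n\le\alpha q}\chi(n)=\frac{\tau(\chi)}\pi\sum_{n\le q}\frac{\bar\chi(n)\sin(2\pi n\alpha)}n+O(\log q),\qquad|\tau(\chi)|=\sqrt q. \tag{2.1}$$

Suppose $|\alpha-b/r|\le r^{-2}$. Vinogradov's estimate [D, §25] is
$$\sum_{n\le x}\Lambda(n)e(n\alpha)\ll\big(xr^{-1/2}+x^{4/5}+(xr)^{1/2}\big)\log^4x. \tag{2.2}$$
If also $2\le D\le r\le x/D$, and $f$ is completely multiplicative with $|f|\le1$, then by [MV] (see [GS, Lemma 4.2])
$$\sum_{n\le x}f(n)e(n\alpha)\ll\frac x{\log x}+\frac{x(\log D)^{3/2}}{\sqrt D}. \tag{2.3}$$

For $z\ge10$, $U>0$ and $D\ge1$, Rankin's trick and the upper bound sieve give, respectively,
$$\sum_{\substack{n>U\\P^+(n)\le z}}\frac1n\ll U^{-1/\log z}\log z,\qquad\sum_{\substack{U\le n\le Ue^D,\ n>1\\p\mid n\Rightarrow p>z}}\frac1n\ll\frac D{\log z}. \tag{2.4}$$

**Lemma 2.1.** *Let $\psi$ be a nonprincipal character modulo $k$. For $2\le w\le w'$,*
$$\sum_{w<p\le w'}\frac{\psi(p)}p\ll w^{\Theta-1}\log(kw). \tag{2.5}$$
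*Let $\chi\bmod q$ be primitive. If $2\le x\le q$, $r<q$, $|\alpha-b/r|\le1$ and $I\subset(x,2x]$ is an interval, then*
$$\sum_{p\in I}\frac{\chi(p)e(p\alpha)}p\ll(r+x|r\alpha-b|)^{1/2}x^{\Theta-1}\log^2q. \tag{2.6}$$

*Proof.* For $x\le u\le2x$, the explicit formula [D, §19] gives
$$\sum_{x<n\le u}\Lambda(n)\psi(n)=-\sum_{|\Im\rho|\le x}\int_x^uv^{\rho-1}\,dv+O(\log^2kx).$$
Each unit interval of ordinates here contains $O(\log kx)$ zeros. Hence the left side is $O(x^\Theta\log x\log kx)$: the error term is absorbed if $\log kx\le\sqrt x$, and otherwise this bound is trivial. Proper prime powers contribute $O(\sqrt x)$. Partial summation on dyadic intervals gives (2.5).

For (2.6) we argue as in [BH]. Put $\theta=\alpha-b/r$ and $B=1+x|\theta|\le2x$, and integrate $e(u\theta)$ against the explicit formula. The error term contributes $O(B\log^2kx)$. The second derivative test gives
$$\int_Iv^{\rho-1}e(v\theta)\,dv\ll x^\Theta(1+|\Im\rho|)^{-1/2}.$$
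When $|\Im\rho|>30B$, the first derivative test gives $O(x^\Theta/|\Im\rho|)$ instead. Therefore
$$\sum_{n\in I}\Lambda(n)\psi(n)e(n\theta)\ll B^{1/2}x^\Theta\log^2kx.$$
Remove the prime powers and sum by parts. Finally, for $p\nmid r$, expand $e(pb/r)$ in characters modulo $r$. The coefficients have total absolute value at most $\sqrt r$, and each resulting twist of $\chi$ is nonprincipal because $r<q$. The primes dividing $r$ contribute $O(x^{-1}\log q)$. ∎

Define $h(z)=\max_{\zeta^g=1}\Re(\zeta z)$ for $z\in\mathbb C$. This function is nonnegative and $1$-Lipschitz. The set of $g$-th roots of unity has diameter $2\cos(\pi/2g)$, so
$$h(z)+h(-z)\le2|z|\cos(\pi/2g). \tag{2.7}$$
We have $h(e^{i\vartheta})=\cos\vartheta$ for $|\vartheta|\le\pi/g$. Computing Fourier coefficients gives
$$h(z)=\sum_{j\in\mathbb Z}c_jz^{gj}\quad(|z|=1),\qquad c_j=\frac{(-1)^{j+1}\kappa}{g^2j^2-1}. \tag{2.8}$$
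Thus $c_0=\kappa$, and $c_j<0$ for even $j\ne0$. Put $\eta_k=\sum_{j\ne0,\ k\mid j}|c_j|$. Then $\eta_k\ge a/k^2$, and $\eta_k\sim a/k^2$ as $k\to\infty$.

**Lemma 2.2.** *Let $\xi$ be an odd character modulo $m$, and let $k$ be the order of $\xi^g$. For $2\le w\le w'$ and $|\omega|=1$,*
$$\sum_{w<p\le w'}\frac{h(\xi(p))}p=(\kappa-\eta_k)\sum_{w<p\le w'}\frac1p+O(w^{\Theta-1}\log mw),$$
$$\sum_{w<p\le w'}\frac{h(\omega\xi(p))}p\le(\kappa+\eta_k)\sum_{w<p\le w'}\frac1p+O(w^{\Theta-1}\log mw).$$

*Proof.* The character $\xi^g$ is odd, so $k$ is even. Insert (2.8). The indices with $k\mid j$ give the main terms, and (2.5) bounds the rest. The primes dividing $m$ contribute $O(w^{-1}\log m)$. ∎

## 3. The large primes

Let $q$ be large and let $\chi\bmod q$ be primitive of order $g$. Put
$$f=\bar\chi,\qquad\mathcal L=\log q,\qquad H=\mathcal L^7,\qquad Y=\mathcal L^{1000}.$$
For a given $\alpha\in[0,1]$ define
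$$S(\alpha)=\sum_{P^+(n)\le Y}\frac{f(n)\sin(2\pi n\alpha)}n,\qquad\Phi(\beta)=\sum_{n\le H}\frac{f(n)\sin(2\pi n\beta)}n,$$
$$R(U,V)=\sum_{U<p\le V}\frac{f(p)\Phi(p\alpha)}p.$$
Separating the largest prime factor goes back to [MV]. The role of products of a small integer and a large prime is studied in [GL].

**Proposition 3.1.** *Uniformly in $\alpha$,*
$$\frac\pi{\tau(\chi)}\sum_{n\le\alpha q}\chi(n)=S(\alpha)+R(Y,q)+O(1). \tag{3.1}$$
*For $Y\le U\le V\le q$,*
$$|R(U,V)|\le\frac{\pi\cos(\pi/2g)}{\sqrt{12}}\log\frac{\log V}{\log U}+O(1). \tag{3.2}$$

*Proof.* Let $D=\mathcal L^{100}$. Call $x\ge Y$ *major* if $|r\alpha-b|\le D/x$ for some $b/r$ with $r\le D$. If $x$ is not major and $1\le j\le\mathcal L^{50}$, then Dirichlet's theorem with parameter $x/D$ gives $b/r$ with
$$|j\alpha-b/r|\le r^{-2},\qquad\mathcal L^{50}<r\le x/D. \tag{3.3}$$
The lower bound holds because $jr\le D$ would make $x$ major.

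*Proof of (3.1).* In (2.1), the integers with no prime factor above $Y$ give $S(\alpha)+O(1)$, by (2.4). Write each other integer as $pn$, where $p>Y$ and $P^+(n)\le p\le q/n$. The terms with $n\le H$ give $R(Y,q)+O((\log H)^2/\mathcal L)$.

Split the remaining terms into $O(\mathcal L^2)$ boxes $P<p\le2P$, $N<n\le2N$, where $P\ge Y$, $N\ge H$ and $x=PN\le q$. It suffices to show that the sum $\Sigma$ of $f(pn)e(\pm pn\alpha)/(pn)$ over each box is $O(\mathcal L^{-3})$.

Suppose $x$ is major. For each $n$, apply (2.6) to the sum over $p$, approximating $n\alpha$ by $nb/r$ in lowest terms. This gives $\Sigma\ll D^{1/2}P^{-1/8}\mathcal L^2\ll\mathcal L^{-73}$.

Suppose $x$ is not major. Apply Cauchy–Schwarz in $p$, and extend $p$ to all integers of $(P,2P]$. For each pair $n_1,n_2$, the conditions on $p$ define an interval. Using (3.3) with $j=1$, we get
$$|\Sigma|^2\ll\frac1{PN}\sum_{0\le d\le N}\min\Big(P,\frac1{\|d\alpha\|}\Big)\ll\frac{(N/r+1)(P+r\log r)}{PN}\ll\mathcal L^{-6}.$$

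*Proof of (3.2).* Choose $|\omega|=1$ with $\omega R(U,V)=|R(U,V)|$, and put $\Psi(\beta)=h(\omega\Phi(\beta))$. Split $(U,V]$ into $O(\mathcal L)$ intervals $I\subset(x,2x]$ with $Y\le x\le q$.

If $x$ is major, apply (2.6) to each $\pm n\alpha$ with $n\le H$. The interval $I$ then contributes $O((DH)^{1/2}x^{-1/8}\mathcal L^3)=O(\mathcal L^{-2})$.

If $x$ is not major, the real part of the contribution of $I$ to $\omega R(U,V)$ is at most $\sum_{p\in I}\Psi(p\alpha)/p$. By (2.2) and (3.3),
$$\sum_{p\in I}\frac{e(jp\alpha)}p\ll\mathcal L^{-21}\qquad(1\le|j|\le J:=\mathcal L^{50}).$$
The function $\Psi$ is $2\pi H$-Lipschitz. Its Fourier coefficients for $j\ne0$ are therefore $O(H/|j|)$, and its Fejér mean of order $\lfloor J\rfloor$ approximates it within $O(H\log J/J)$. Hence
$$\sum_{p\in I}\frac{\Psi(p\alpha)}p=\Big(\int_0^1\Psi\Big)\sum_{p\in I}\frac1p+O(\mathcal L^{-2}).$$
Since $\Phi$ is odd, (2.7) and Parseval's identity give
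$$0\le\int_0^1\Psi\le\cos\frac\pi{2g}\,\Big(\int_0^1|\Phi|^2\Big)^{1/2}\le\frac\pi{\sqrt{12}}\cos\frac\pi{2g}.$$
Summing over $I$ proves (3.2). ∎

## 4. The exceptional set

For $q\ge16$ put $\Delta=\Delta(q)=\exp(\sqrt{\log_2q})$. As $q\to\infty$, $e^\Delta$ exceeds every fixed power of $\log q$.

Let $\mathcal E$ consist of the primitive characters $\chi\bmod q$, of any order, for which
$$\Big|\sum_{x<p\le x^2}\frac{\chi(p)e(p\beta)}p\Big|\ge(\log_2q)^{-2} \tag{4.1}$$
for some real $\beta$ and some $x$ of the form $2^{2^i}$ in $[e^\Delta,q^{1/\Delta}]$.

For large $q$, these intervals $(x,x^2]$ tile an interval $(U,V]\subset(Y,q]$ with $U\le e^{2\Delta}$ and $V\ge q^{1/\Delta}$. There are $O(\log_2q)$ of them, and $\log H\ll\log_2q$. So $R(U,V)\ll1$ if $\chi\notin\mathcal E$. Applying (3.2) to $(Y,U]$ and $(V,q]$, we obtain
$$R(Y,q)\ll\sqrt{\log_2q}=o(W(q))\qquad(\chi\notin\mathcal E\text{ of order }g). \tag{4.2}$$

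**Property 3.** On each dyadic interval $(x',2x']\subset(x,x^2]$, choose $r\le\sqrt{x'}$ with $|r\beta-b|\le1/\sqrt{x'}$. By (2.6), the sum in (4.1) is $O(x^{\Theta-3/4}\log^3q)$ when $\Theta<3/4$. This contradicts (4.1) for large $q$.

**Properties 1 and 2.** We use a moment argument in the spirit of Chang's lemma [Ch]. Let $Q$ be large and consider conductors in $(\sqrt Q,Q]$. There are $O(\log_2Q)$ possible values of $x$. Each satisfies
$$x\ge(\log Q)^{1000},\qquad\log x\ll\frac{\log Q}{\Delta(Q)}.$$
Fix one of them. Write $\langle u\rangle=\sum_{x<p\le x^2}u(p)/p$, so that $\langle1\rangle\le1$. Put $\delta=\frac12(\log_2Q)^{-2}$.

Let $\chi_1,\dots,\chi_n$ be distinct primitive characters with conductors in this range that satisfy (4.1) at $x$. Round their frequencies to multiples $\beta_i$ of $x^{-3}$, which costs $O(1/x)$. For suitable $|\omega_i|=1$, the functions $u_i(p)=\omega_i\chi_i(p)e(p\beta_i)$ then satisfy $\langle u_i\rangle\ge\delta$.

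Let $1\le k\le\log x$. For $\mathbf i\in\{1,\dots,n\}^k$, let $u_{\mathbf i}$ and $\chi_{\mathbf i}$ be the corresponding $k$-fold products. Let $B$ be the maximum, over $\mathbf i$, of the number of $\mathbf j$ for which $\chi_{\mathbf i}\bar\chi_{\mathbf j}$ is principal.

Partition the tuples into at most $x^3$ classes $\mathcal C$ according to $\beta_{i_1}+\dots+\beta_{i_k}\bmod1$. Within a class, the additive characters cancel in $u_{\mathbf i}\bar u_{\mathbf j}$. If $\chi_{\mathbf i}\bar\chi_{\mathbf j}$ is nonprincipal, then (2.5) gives $|\langle\chi_{\mathbf i}\bar\chi_{\mathbf j}\rangle|\le x^{-1/9}$, since the modulus is at most $Q^{2k}$. By Hölder's inequality and Cauchy–Schwarz,
$$(\delta n)^k\le\Big\langle\Big|\sum_iu_i\Big|^k\Big\rangle\le\sum_{\mathcal C}\Big\langle\Big|\sum_{\mathbf i\in\mathcal C}u_{\mathbf i}\Big|^2\Big\rangle^{1/2}\le\sum_{\mathcal C}\big(B|\mathcal C|+x^{-1/9}|\mathcal C|^2\big)^{1/2}.$$
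Therefore
$$\delta^k\le(x^3B/n^k)^{1/2}+x^{-1/18}. \tag{4.3}$$

For $k=1$ we have $B=1$, so $n\le4x^3\delta^{-2}=Q^{o(1)}$. Summing over $x$ and over the ranges given by $Q,Q^{1/2},Q^{1/4},\dots$ proves property 2.

Now suppose that the conductors are distinct primes. Take
$$k=\Big\lfloor\frac{\log x}{20\log(1/\delta)}\Big\rfloor.$$
Then $\delta^k\ge x^{-1/20}$, and (4.3) gives $B/n^k\ge x^{-4}$.

If $\chi_{\mathbf i}\bar\chi_{\mathbf j}$ is principal, every index that occurs in $\mathbf j$ but not in $\mathbf i$ must occur at least twice. So at least $k/2$ coordinates of $\mathbf j$ repeat a coordinate of $\mathbf i$ or an earlier coordinate of $\mathbf j$. If $n\ge2k$, it follows that $B/n^k\le2^k(2k/n)^{k/2}$. In all cases, therefore,
$$n\le8kx^{8/k}\le8\delta^{-320}\log x\ll(\log_2Q)^{640}\frac{\log Q}{\Delta(Q)}.$$
Summing as before proves property 1. ∎

## 5. The friable part

**Proposition 5.1.** *For every primitive $\chi\bmod q$ of order $g$, uniformly in $\alpha$,*
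$$|S(\alpha)|\le(\pi AC_g+o(1))W(q).$$

Since $W(q)=o(\log_2q)$, this proposition together with (3.1) and (3.2) proves **Theorem 1**. Together with (3.1) and Section 4, it proves **Theorem 2**.

Put $\lambda=\log Y=1000\log_2q$ and $\ell=\log\lambda\sim\log_3q$. Errors of size $O(\lambda^\kappa/\ell)$ are $o(W(q))$. For a character $\xi$ and $10\le z\le Y$ define
$$T(\xi;N,z)=\sum_{\substack{n\le N\\P^+(n)\le z}}\frac{f(n)\xi(n)}n,\qquad E(\xi;t,z)=\prod_{p\le z}\Big(1-\frac{f(p)\xi(p)}{p^{1+it}}\Big)^{-1}.$$

For any character $\psi$ of modulus at most $\lambda$ and any $|t|\le g\ell$, we have
$$\sum_{p\le z}\frac{\psi(p)}{p^{1+it}}=\mathbf 1_{\psi\text{ principal}}\sum_{p\le z}\frac1{p^{1+it}}+O(\log_2\ell). \tag{5.1}$$
To see this, bound the primes up to $\ell^{20}$ trivially. For the larger primes, use (2.5) and partial summation if $\psi$ is nonprincipal. If $\psi$ is principal, note that its modulus has only $O(\ell)$ prime factors.

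**Lemma 5.2.** *For all $N>0$,*
$$T(\xi;N,z)\ll1+\ell\max_{|t|\le1}|E(\xi;t,z)|. \tag{5.2}$$
*If $\xi$ is odd and has modulus at most $\lambda$, then*
$$T(\xi;N,z)\ll\ell^2(\log z)^\kappa. \tag{5.3}$$

*Proof.* By (2.4) we may assume $0\le u:=\log N\le\lambda\ell$. Convolve $\mathbf 1_{[-u,u]}$ with a fixed Schwartz function of integral $1$ whose Fourier transform is supported in $[-1,1]$. The result has the form
$$G(v)=\int_{-1}^1\widetilde G(t)e^{-itv}\,dt,\qquad\widetilde G(t)\ll\min(u,1/|t|).$$
For $v\ge0$ it satisfies $G(v)=\mathbf 1_{v\le u}+O((1+|v-u|)^{-2})$. Hence
$$T(\xi;N,z)=\int_{-1}^1\widetilde G(t)E(\xi;t,z)\,dt+O(1),$$
which gives (5.2).

Next, $\log|E(\xi;t,z)|\le\sum_{p\le z}h(\xi(p)p^{-it})/p+O(1)$. Insert (2.8) and take real parts. The terms with $|j|>\ell$ contribute $O(1)$. Apply (5.1) to the others. Since $\xi$ is odd, $\xi^{gj}$ can be principal only for even $j$. For even $j\ne0$ we have $c_j<0$, while
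$$\Re\sum_{p\le z}p^{-1-igjt}=\log|\zeta(1+1/\log z+igjt)|+O(1)\ge-O(\log_2\ell).$$
Here we used the classical bound $1/\zeta(\sigma+iv)\ll\log(|v|+2)$ for $\sigma\ge1$. Thus $\log|E(\xi;t,z)|\le\kappa\log_2z+O(\log_2\ell)$ for $|t|\le1$, and (5.3) follows from (5.2). ∎

The next lemma follows the method of [GS, Lemma 3.4 and §6].

**Lemma 5.3.** *Either $S(\alpha)\ll\lambda^{3/4}$, or there are $N\le Y^\ell$ and an odd primitive character $\xi$ of conductor $m\le\lambda$ such that*
$$|S(\alpha)|\le\frac{\sqrt m}{\phi(m)}\max\big(1,|1-f(2)\xi(2)|\big)\,|T(\xi;N,Y)|+O(\lambda^{3/4}).$$

*Proof.* The terms of $S(\alpha)$ with $n\le2\lambda^2$ or $n>Y^\ell$ have total absolute value $O(\ell)$. For each power of two $x\in[\lambda^2,Y^\ell]$, choose $b/r$ with $r\le x/\lambda$ and $|r\alpha-b|\le\lambda/x$.

If $r>\lambda$, apply (2.3) to $f(n)\mathbf 1_{P^+(n)\le Y}$ with $D=\lambda$. The block $(x,2x]$ then contributes $O(1/\log x+\ell^{3/2}\lambda^{-1/2})$. All such blocks together contribute $O(\lambda^{3/4})$.

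If there is any other block, take the largest $x$ for which $r\le\lambda$, and put $N=x/\lambda$. The terms with $N<n\le2x$ contribute $O(\ell)$. Replacing $\alpha$ by $b/r$ for $n\le N$ costs $O(1)$. Hence
$$S(\alpha)=\sum_{\substack{n\le N\\P^+(n)\le Y}}\frac{f(n)\sin(2\pi nb/r)}n+O(\lambda^{3/4}).$$

By orthogonality,
$$\sin\frac{2\pi nb}r=\frac1{i\phi(r)}\sum_{\substack{\psi\bmod r\\\psi\text{ odd}}}\psi(b)\sum_{c\bmod r}\bar\psi(c)e(nc/r).$$
Suppose $\psi$ is induced by the primitive character $\xi\bmod m$. Möbius inversion of the condition $(c,r/m)=1$ shows that the inner sum equals
$$\tau(\bar\xi)\sum_{dv=r/m,\ d\mid n}d\,\mu(v)\bar\xi(v)\xi(n/d).$$
So the contribution of $\psi$ to $S(\alpha)$ has absolute value
$$\frac{\sqrt m}{\phi(r)}\Big|\sum_{dv=r/m}f(d)\mu(v)\bar\xi(v)\,T(\xi;N/d,Y)\Big|. \tag{5.4}$$

Order the inducing characters $\xi_1,\xi_2,\dots$ so that the numbers
$$\sigma_j=\max_{|t|\le1}\Re\sum_{p\le Y}f(p)\xi_j(p)p^{-1-it}$$
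are nonincreasing, and let $t_j$ attain the maximum. For fixed $J$, Cauchy–Schwarz and (5.1) give
$$J\sigma_J\le\sum_{p\le Y}\frac1p\Big|\sum_{j\le J}\xi_j(p)p^{-it_j}\Big|\le(\sqrt J+o(1))\ell.$$
By (5.2), $T(\xi_j;\cdot,Y)\ll\lambda^{1/\sqrt J+o(1)}$ for all $j\ge J$. So the indices $2\le j<100$ contribute at most $\lambda^{1/\sqrt2+o(1)}$, and the indices $j\ge100$ contribute at most $\sqrt r\,\lambda^{1/10+o(1)}$. Both amounts are $O(\lambda^{3/4})$.

For $\xi=\xi_1$, replacing $N/d$ by $N$ in (5.4) costs $O(\ell)$. At a prime power,
$$|(f*\mu\bar\xi)(p^\nu)|=|f(p)^{\nu-1}(f(p)-\bar\xi(p))|\le|1-f(p)\xi(p)|.$$
For $p\ge3$ this is at most $p-1$. Since $\phi(r)\ge\phi(m)\prod_{p\mid r/m}(p-1)$, the lemma follows. ∎

*Proof of Proposition 5.1.* Take $\xi,m,N$ from Lemma 5.3. If $m>\ell^7$, then (5.3) gives $S(\alpha)\ll\lambda^\kappa/\ell$. So assume $m\le\ell^7$.

Put $F=f\xi$. Let $k$ be the order of $\xi^g$, and put $\eta=\eta_k\ge a/m^2$. Define $w<z<y<Y$ by
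$$w=(\log\ell\cdot\log_2\ell)^A,\qquad\log z=\lfloor\lambda/\ell^6\rfloor,\qquad\log y=A(\log_2q+\ell).$$
Let $\mathcal V$ be the set of positive integers with all prime factors in $(z,Y]$, and put $E=E(\xi;0,z)$.

*Step 1: factorization.* We have
$$T(\xi;N,Y)=\sum_{v\in\mathcal V,\ v\le N}\frac{F(v)}v\,T(\xi;N/v,z).$$
If $N/v\ge z^\ell$, then $T(\xi;N/v,z)=E+O(1)$ by (2.4). Also $\sum_{v\in\mathcal V}1/v\ll\ell^6$.

The remaining $v$ have reciprocal sum $O(\ell)$, by (2.4). For these $v$, (5.3) and its limit as $N\to\infty$ give $T(\xi;N/v,z)-E\ll\ell^2(\log z)^\kappa$. Since $6\kappa>4$, we obtain
$$T(\xi;N,Y)=E\,\Sigma+O(\lambda^\kappa/\ell),\qquad\Sigma=\sum_{v\in\mathcal V,\ v\le N}\frac{F(v)}v. \tag{5.5}$$

*Step 2: the sum $\Sigma$.* Let $s$ be the completely additive function with $s(p)=\lceil\log p\rceil$. For $v\in\mathcal V$ with $v\le N$,
$$0\le s(v)-\log v\le\frac{\log N}{\log z}\ll\ell^7.$$
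So, by (2.4), replacing the condition $v\le N$ by $s(v)\le\log N$ changes $\Sigma$ by $O(\ell^7/\log z)=o(1)$. The term $v=1$ is unaffected.

The new sum is a partial sum of the coefficients of the power series
$$\sum_{v\in\mathcal V}\frac{F(v)}vX^{s(v)}=\exp\Big(\sum_{j>\log z}\nu_jX^j+\sum_{z<p\le Y}\sum_{i\ge2}\frac{F(p)^iX^{is(p)}}{ip^i}\Big),$$
where $\nu_j=\sum_{e^{j-1}<p\le\min(e^j,Y)}F(p)/p$. The sum of the absolute values of the coefficients is a submultiplicative norm. Therefore
$$|\Sigma|\le\exp\Big(\sum_j|\nu_j|+o(1)\Big).$$

Since $F$ is a nonprincipal character modulo $qm$, (2.5) gives $\nu_j\ll e^{-j/A}\log q$. Hence the indices $j>\log y$ contribute $o(1)$.

For each other $j$, choose $|\omega|=1$ with $\omega\nu_j=|\nu_j|$. Use $\Re(\omega F(p))\le h(\omega\xi(p))$ and the second estimate of Lemma 2.2. The error terms sum to $o(1)$, so
$$|\Sigma|\le(1+o(1))\Big(\frac{\log y}{\log z}\Big)^{\kappa+\eta}. \tag{5.6}$$

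*Step 3: the product $E$.* We have $w^{\Theta-1}\log(mw)\ll1/\log_2\ell$. The first estimate of Lemma 2.2 therefore gives
$$\prod_{w<p\le z}\Big|1-\frac{F(p)}p\Big|^{-1}\le(1+o(1))\Big(\frac{\log z}{\log w}\Big)^{\kappa-\eta}. \tag{5.7}$$
Note that $\max(1,|1-F(2)|)\le|2-F(2)|$, that $F(p)=0$ for $p\mid m$, and that $\sum_{p\mid m,\,p>w}1/p=o(1)$. By Mertens' theorem,
$$\max(1,|1-F(2)|)\prod_{p\le w}\Big|1-\frac{F(p)}p\Big|^{-1}\le\prod_{\substack{p\le w\\p\nmid m}}\Big(1-\frac1p\Big)^{-1}\sim\frac{\phi(m)}me^\gamma\log w. \tag{5.8}$$

*Step 4: optimization.* Lemma 5.3 and (5.5)–(5.8) give
$$|S(\alpha)|\le(e^\gamma+o(1))\frac{(\log w)^{1-\kappa}(\log y)^\kappa}{\sqrt m}\Big(\frac{\log y\,\log w}{(\log z)^2}\Big)^{\eta}+o(W(q)).$$
The last bracket equals $e^{-\ell'}$ with $\ell'\sim\log_3q$. Since $\eta\ge a/m^2$,
$$m^{-1/2}e^{-\eta\ell'}\le\max_{u>0}u^{-1/2}e^{-a\ell'/u^2}=(4ea\ell')^{-1/4}.$$
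Finally, $\log w\sim A\log_5q$ and $\log y\sim A\log_2q$. This proves the proposition. ∎

## 6. Proof of Theorem 3

We construct characters for which the estimates of Section 5 are nearly equalities. The use of $L(1,\bar\chi\xi)$, with $\xi$ of conductor $m\asymp\sqrt{\log_3q}$, comes from [LM]. The idea of making $\xi$ close to $1$ at small primes comes from [Ma]. To keep track of the constant we need $\xi^g$ to have maximal order, and we need all prime sums to within $o(1)$.

Given a character $\xi$, choose $g$-th roots of unity $\epsilon_p$ with $\Re(\epsilon_p\xi(p))=h(\xi(p))$, and put
$$\Pi_\xi(y)=\prod_{p\le y}\Big|1-\frac{\epsilon_p\xi(p)}p\Big|^{-1}.$$

**Lemma 6.1.** *Let $X$ be large and put $w_1=(\log X)^9$. There are a prime $m\in(X,2X]$ and an odd character $\xi\bmod m$ such that $\xi^g$ has order $m-1$ and*
$$\Pi_\xi(w_1)\ge(e^\gamma+o(1))(\log_2X)^{1-\kappa}(\log w_1)^\kappa.$$

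*Proof.* For distinct positive integers $u,v\le X^{1/10}$, the number $u^d-v^d$ has at most $d$ prime factors above $X$. Taking all such $u,v$ and all $d\le X^{1/3}$ accounts for at most $X^{13/15}$ primes. So there is a prime $m\equiv2\pmod g$ in $(X,2X]$ modulo which every such ratio $u/v$ has order greater than $X^{1/3}$.

Choose $\xi$ uniformly among the characters modulo $m$ of order $m-1$. These are all odd. Since $(g,m-1)=1$, the character $\psi=\xi^g$ has the same distribution. If $u/v$ is as above and has order $d$, then the mean of $\psi(u)\bar\psi(v)$ is $\mu(d)/\phi(d)\ll X^{-3/10}$.

We now use a resonance weight. Put $w=\log X/(\log_2X)^2$ and $J=\lfloor\log_2X\rfloor$, and form the product of Fejér kernels
$$\Omega(\xi)=\prod_{p\le w}\ \sum_{|j|<J}\Big(1-\frac{|j|}J\Big)\psi(p)^j\ge0.$$
For $p\le w_1$ and $|j|\le J$, the function $\Omega(\xi)\psi(p)^j$ is a linear combination of terms $\psi(u)\bar\psi(v)$ with $u,v\le X^{o(1)}$. Its coefficients have total absolute value $J^{\pi(w)}=X^{o(1)}$. So, up to $O(X^{-1/4})$, its mean is the same as if the values of $\psi$ at primes were independent and uniform on the unit circle.

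Let $\mathbb E$ denote expectation for the probability measure proportional to $\Omega$. The preceding paragraph and (2.8) give
$$\mathbb E\,(1-\Re\psi(p))\ll1/J\quad(p\le w),\qquad\mathbb E\,h(\xi(p))=\kappa+O(1/J)\quad(w<p\le w_1).$$
We also have
$$\Big|1-\frac{\epsilon_p\xi(p)}p\Big|^2=\Big(1-\frac1p\Big)^2+\frac{2(1-h(\xi(p)))}p,\qquad1-h(\xi(p))\le1-\Re\psi(p).$$
Since $\log_2w_1=o(J)$, it follows that
$$\mathbb E\log\Pi_\xi(w_1)\ge\gamma+\log_2w+\kappa\log\frac{\log w_1}{\log w}+o(1).$$
Some $\xi$ attains at least the mean, and $\log w\sim\log_2X$. ∎

Fix $m$ and $\xi$ as in the lemma. Define $y$ and $Q$ by
$$\log_2y=\frac{m^2}{4a},\qquad Q=\exp(y\log y).$$
Then $\eta_{m-1}\log(\log y/\log w_1)\to1/4$. Lemma 2.2 on $(w_1,y]$ has error term $o(1)$, so
$$\Pi_\xi(y)\ge(e^{\gamma-1/4}+o(1))(\log_2m)^{1-\kappa}(\log y)^\kappa.$$
For $q\in(\sqrt Q,Q]$ we have $\log_2q\sim\log y$, $\log_3q\sim m^2/(4a)$ and $\log_5q\sim\log_2m$. Hence
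$$\frac{\Pi_\xi(y)}{\pi\sqrt m}\ge(C_g+o(1))W(q). \tag{6.1}$$

**Prescribing the values of $\chi$.** Let $K=\mathbb Q(e(1/g))$. Let $\mathcal S$ consist of the primes up to $y$ and at most two further primes up to $y^{10}$. Put $K_{\mathcal S}=K(p^{1/g}:p\in\mathcal S)$.

Suppose a positive rational number is a $g$-th power in $K$. Its real $g$-th root then lies in $K$, and so generates a real Galois field. Since $g$ is odd, this root has no other real conjugate, and it is therefore rational. By Kummer theory,
$$\operatorname{Gal}(K_{\mathcal S}/K)\cong(\mathbb Z/g\mathbb Z)^{\mathcal S}.$$
Each character of this group cuts out an extension of degree at most $g$ that is unramified outside $g\prod_{p\in\mathcal S}p$. Its conductor exponents are bounded in terms of $g$, so its conductor has norm $e^{O(y)}$.

We use the following special case of the Chebotarev theorem of Thorner and Zaman [TZ, Theorem 1.4].

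> Fix a number field $K$. Let $K'/K$ be abelian of odd degree, and let $\mathcal Q$ be the largest norm of the conductor of one of its characters. As $\log Q/\log(2\mathcal Q)\to\infty$, each element of $\operatorname{Gal}(K'/K)$ is the Frobenius of $(1+o(1))\operatorname{Li}(Q)/[K':K]$ prime ideals of norm at most $Q$, uniformly.

Their Landau–Siegel term is negligible here. A group of odd order has no nontrivial real character, and $\zeta_K$ is fixed.

Let $\mathcal P$ be the set of degree one primes $\mathfrak q$ of $K$ with norm $q\in(\sqrt Q,Q]$ whose power residue symbols satisfy $(p/\mathfrak q)_g=\epsilon_p$ for all $p\le y$. The conditions on the degree and the lower bound on the norm exclude only $O(\sqrt Q)$ ideals. Hence
$$|\mathcal P|\sim g^{-\pi(y)}\operatorname{Li}(Q)=Q^{1-o(1)}.$$
Each $\mathfrak q\in\mathcal P$ defines a primitive character $\chi\bmod q$ of order $g$ by $\bar\chi(n)=(n/\mathfrak q)_g$.

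For distinct primes $p,p'\in(y,y^{10}]$, the same theorem shows that $\chi(p)\bar\chi(p')$ has mean $o(1)$ over $\mathcal P$, uniformly. So $\sum_{y<p\le y^{10}}\bar\chi(p)\xi(p)/p$ has mean square $o(1)$. By (2.5), the primes above $y^{10}$ contribute $O(y^{-5/4}\log Q)=o(1)$. Thus, for at least half of $\mathcal P$,
$$|L(1,\bar\chi\xi)|\sim\Pi_\xi(y). \tag{6.2}$$

**Conclusion.** Take $\alpha=b/m$ in (2.1), multiply by $\bar\xi(b)$, and sum over $1\le b<m$. Since $\xi$ is odd and primitive,
$$\sum_b\bar\xi(b)\sin(2\pi nb/m)=-i\tau(\bar\xi)\xi(n).$$
The Pólya–Vinogradov inequality gives $\sum_{n\le q}\bar\chi(n)\xi(n)/n=L(1,\bar\chi\xi)+o(1)$. Therefore
$$M(\chi)\ge\frac{\sqrt q}{\pi\sqrt m}\big(|L(1,\bar\chi\xi)|-o(1)\big).$$
By (6.1) and (6.2), the right side is at least $(C_g-o(1))\sqrt q\,W(q)$ for at least half of $\mathcal P$. Each rational prime lies below at most $\phi(g)$ members of $\mathcal P$, so Theorem 3 follows. ∎
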